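\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathrm H}
\newcommand{\kbar}{\overline k}
\newcommand{\Xbar}{\overline X}
\newcommand{\Ybar}{\overline Y}
\newcommand{\Zbar}{\overline Z}
\newcommand{\Bbar}{\overline B}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calO}{\mathcal O}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calV}{\mathcal V}
\newcommand{\sEnd}{\mathcal{E}nd}
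\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Brauer classes that force the Hasse principle]{Del Pezzo surfaces of degree 2 and Brauer classes that force the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a del Pezzo surface of degree 2 over a number field, and suppose that its Brauer group modulo constants has an element of order 3. We prove unconditionally that $X$ satisfies the Hasse principle, and that it is unirational if it is everywhere locally soluble. This answers a question of Corn. As a result, the Hasse principle holds for every del Pezzo surface with a nonconstant Brauer class of order prime to its degree. We also prove that, in degree 2, a class of order 2 that stays nonconstant over every quadratic extension forces the existence of a zero-cycle of degree 1 and never obstructs the Hasse principle.
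\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field with ring of adeles $\A$, and let $X$ be a smooth projective geometrically rational surface over $k$. Each class $\calA\in\Br(X)$ cuts out a set
\[
X(\A)^\calA=\Big\{\{P_v\}\in X(\A)\ \Big|\ \sum_v\inv_v\calA(P_v)=0\Big\}
\]
containing $X(k)$ \cite{Man71}. This set depends only on $\calA$ modulo the image $\Br_0(X)$ of $\Br(k)$, whose elements we call constant. Colliot-Th\'el\`ene and Sansuc \cite{CTS80} conjectured that $X$ has a rational point as soon as the intersection $X(\A)^{\Br}$ of all these sets is nonempty.

Creutz and Viray \cite{CV18} asked when classes of order prime to the degree of a variety are irrelevant to this obstruction. For del Pezzo surfaces one can ask for much more.

\begin{question}\label{q}
Let $X$ be a del Pezzo surface of degree $d$ over a number field. Suppose that $\Br(X)/\Br_0(X)$ has a nonzero element of order prime to $d$. Does $X(\A)\neq\emptyset$ imply $X(k)\neq\emptyset$?
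\end{question}

\begin{example}\label{known}
If $d=1$ or $d\geq5$, the Hasse principle holds with no assumption on $\Br(X)$; see \cite{VA13}. If $d=4$, then $\Br(X)/\Br_0(X)$ is a 2-group \cite{SD93} and the question is empty. If $d=3$, the hypothesis means that $\Br(X)/\Br_0(X)$ has exponent 2, and the answer is positive by a theorem of Swinnerton-Dyer \cite[Corollary 1]{SD93}.
\end{example}

The remaining case $d=2$ was raised by Corn. He showed that if $\Br(X)/\Br_0(X)$ is not a 2-group, then it is $\Z/3\Z$ or $(\Z/3\Z)^2$ \cite[Theorem 4.1]{Cor07}. He asked whether such a surface can have a Brauer--Manin obstruction to the Hasse principle, and whether it must satisfy the Hasse principle \cite[Question 4.5]{Cor07}. Nakahara \cite{Nak} settled the first question, by proving that $X(\A)\neq\emptyset$ implies $X(\A)^{\Br}\neq\emptyset$. This answers the second question only under the conjecture of Colliot-Th\'el\`ene and Sansuc.

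The minimal surfaces in question have Picard rank 1, and unconditional results for such surfaces are scarce. Even in degree 4, the first families were treated only recently, over $\Q$, using new cases of the Birch and Swinnerton-Dyer conjecture \cite{CTSk26}. In this paper we answer Corn's second question over every number field, by constructing the rational points.

\subsection{Main results} We write $\Res_{L/k}$ for Weil restriction. Conics are smooth and projective unless they are members of a pencil.

\begin{thm}\label{main}
Let $X$ be a del Pezzo surface of degree 2 over a field $k$ of characteristic 0, such that $\Br(X)/\Br_0(X)$ has an element of order 3. Then there are a cubic \'etale $k$-algebra $L$, a conic $B$ over $L$, and a dominant rational map
\[
\Res_{L/k}B\dashrightarrow X,
\]
such that for every field extension $K/k$ the following are equivalent.
\begin{enumerate}
\item $X(K)\neq\emptyset$.
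\item $X_K$ has a zero-cycle of odd degree.
\item $B(L\otimes_kK)\neq\emptyset$.
\item $X_K$ is unirational over $K$.
\end{enumerate}
If $k$ is a number field, then $X$ satisfies the Hasse principle.
\end{thm}

For arbitrary del Pezzo surfaces of degree 2, condition (2) gives a closed point of degree 1, 3 or 7 \cite[Th\'eor\`eme 4.1]{CT20}, and it does not imply (1), by an example of Koll\'ar and Mella \cite{KM17}.

Classes of order 2 can obstruct the Hasse principle \cite{KT04}. They come in two types \cite{Cor07}, attached to a pair of conjugate conic bundles or to a Cayley octad; see also \cite[Remark 3.3]{EJ}. Our second theorem shows that only the first type can obstruct. Let $\iota$ be the Geiser involution of $X$.

\begin{thm}\label{main2}
Let $X$ be a del Pezzo surface of degree 2 over a field $k$ of characteristic 0. Suppose that $\calA\in\Br(X)$ has order 2 modulo $\Br_0(X)$ and does not become constant over any quadratic extension of $k$.
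\begin{enumerate}
\item $X$ has a zero-cycle of degree 1.
\item The class $\iota^*\calA-\calA$ is constant and killed by 2. If it is zero, then $X(k)\neq\emptyset$.
\item If $k$ is a number field and $X(\A)\neq\emptyset$, then $X(\A)^\calA\neq\emptyset$.
\end{enumerate}
\end{thm}

The idea behind Theorem \ref{main} is the following. A class of order 3 singles out six conic bundles on $X_{\kbar}$, which $\iota$ exchanges in pairs. Choose three conics, one from each pair, together with their images under $\iota$. We show that three of the intersection points of these six conics always lie on one anticanonical curve. That curve has genus 1 and a divisor of degree 2, so a divisor of degree 3 gives it a rational point.

The resulting map to $X$ is a multiplication map between two genus 1 fibrations. Maps of this kind were used by Cheltsov, Loginov, Orlov and Prokhorov \cite{CLOP26} to construct unirational del Pezzo surfaces of degree 1. Both of our constructions were suggested by the three-block exceptional collections of Karpov and Nogin \cite{KN98}, although the proofs do not use them.

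\begin{rmk}
We do not prove the conjecture of Colliot-Th\'el\`ene and Sansuc for all del Pezzo surfaces of degree 2. Under the hypothesis of Theorem \ref{main} we obtain the existence of rational points, but not their density in $X(\A)^{\Br}$. In Theorem \ref{main2}, the existence of a rational point is left open when $\iota^*\calA\neq\calA$.
\end{rmk}

\subsection{Applications} In the following statements $k$ is a number field. First, Question \ref{q} has a positive answer in every degree.

\begin{cor}\label{alld}
Let $X$ be a del Pezzo surface of degree $d$ over $k$. If $\Br(X)/\Br_0(X)$ has a nonzero element of order prime to $d$, then $X$ satisfies the Hasse principle.
\end{cor}

The two theorems together restrict the classes of prime order that matter in degree 2.

\begin{cor}\label{prime}
Let $X$ be a del Pezzo surface of degree 2 over $k$ with $X(\A)\neq\emptyset$, and let $\calA\in\Br(X)$ have prime order modulo $\Br_0(X)$. Suppose that $X(\A)^\calA=\emptyset$, or that $X$ has no zero-cycle of degree 1. Then this order is 2, and $\calA$ becomes constant over a quadratic extension of $k$.
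\end{cor}

On Corn's surfaces, local solubility also gives an approximation statement.

\begin{cor}\label{wwa}
Let $X/k$ be as in Theorem \ref{main}, with $X(\A)\neq\emptyset$. Then there is a finite set $S$ of places such that $X(k)$ is dense in $\prod_{v\notin S}X(k_v)$.
\end{cor}

Finally, cubic surfaces are the only source of counterexamples to the Hasse principle among rational surfaces with odd torsion in the Brauer group.

\begin{cor}\label{rational}
Let $X$ be a smooth projective geometrically rational surface over $k$ that fails the Hasse principle. If $\Br(X)/\Br_0(X)$ is not a 2-group, then $X$ is $k$-birational to a smooth cubic surface.
\end{cor}

\begin{rmk}
Example \ref{example} gives, over every number field, families of surfaces of Picard rank 1 to which Theorem \ref{main} applies. It also shows that local solubility is not automatic for these surfaces.
\end{rmk}

\section{Proof of Theorem \ref{main}}\label{sec:main}

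Let $X$ be a del Pezzo surface of degree 2 over a field $k$ of characteristic 0. Put $\Xbar=X_{\kbar}$, $\Gamma=\Gal(\kbar/k)$ and $H=-K_X$. We recall some standard facts, for which see \cite[Chapter IV]{Man86} and \cite[Chapter 8]{Dol12}.

The linear system $|H|$ defines a double cover $\kappa\colon X\to\PP^2$ with involution $\iota$, and
\[
\iota^*D=(D\cdot H)H-D\qquad\text{for }D\in\Pic(\Xbar).
\]
A smooth member $C\in|H|$ is the preimage of a line. It has genus 1, and $P+\iota P\sim H|_C$ for every $P\in C$.

A blow-down $\Xbar\to\PP^2$, with an ordering of its exceptional curves, gives a basis $h,e_1,\dots,e_7$ of $\Pic(\Xbar)$ in which $H=3h-\sum e_i$. We call such bases \emph{geometric}. The lattice $\Lambda=H^\perp$, with the form $(x,y)=-x\cdot y$, is the root lattice $E_7$. Its Weyl group $W$ acts transitively on the roots and on the geometric bases, and $\Gamma$ acts on $\Pic(\Xbar)$ through a subgroup $G\subseteq W$. By transitivity, every root $\alpha$ has the following properties.
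\begin{itemize}
\item[(R1)] In some geometric basis, $H+\alpha=h-e_1$. So $|H+\alpha|$ is a base point free pencil of conics with six singular members. The involution $\iota$ maps it to $|H-\alpha|$.
\item[(R2)] In some geometric basis, $\alpha=e_1-e_2$. The two exceptional curves meet a smooth $C\in|H|$ in one point each, and these points are distinct. So $\alpha|_C\neq0$ in $\Pic(C)$.
\end{itemize}

Since $\Br(\Xbar)=0$, the Hochschild--Serre spectral sequence gives an injection
\begin{equation}\label{hs}
\Br(X)/\Br_0(X)\hookrightarrow\HH^1(k,\Pic(\Xbar))=\HH^1(G,\Pic(\Xbar)).
\end{equation}
It is bijective when $k$ is a number field.

By an \emph{$A_2$-structure} on $X$ we mean six roots $\alpha_{ij}\in\Lambda$, indexed by $i\neq j$ in $\{1,2,3\}$, and a continuous action $\rho\colon\Gamma\to S_3$ on the indices, such that
\[
\alpha_{ji}=-\alpha_{ij},\qquad \alpha_{ij}+\alpha_{jl}=\alpha_{il},\qquad \sigma(\alpha_{ij})=\alpha_{\sigma(i)\sigma(j)}
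\]
for distinct $i,j,l$ and all $\sigma\in\Gamma$. An $A_2$-structure persists over every extension of $k$, whereas a Brauer class may become constant.

\begin{lem}\label{galois}
If $\HH^1(G,\Pic(\Xbar))$ has an element $\xi$ of order 3, then $X$ has an $A_2$-structure.
\end{lem}

\begin{proof}
The map $D\mapsto D\cdot H$ gives an exact sequence
\[
0\to\Lambda\to\Pic(\Xbar)\to\Z\to0.
\]
As $\HH^1(G,\Z)=0$, the class $\xi$ is represented by a cocycle with values in $\Lambda$. As $\HH^1(G,\Lambda\otimes\Q)=0$, this cocycle is $\sigma\mapsto\sigma\lambda-\lambda$ for some $\lambda\in\Lambda\otimes\Q$.

We use the affine Weyl group $\Lambda\rtimes W$; see \cite[V.3.3, VI.2, Planche VI]{Bou}. It acts transitively on alcoves. After translating $\lambda$ by an element of $\Lambda$ and choosing simple roots $\gamma_1,\dots,\gamma_7$ suitably, we may therefore assume that $\lambda$ lies in the closed fundamental alcove. This is the simplex with vertices $0$ and $\varpi_i/n_i$, where the $\varpi_i$ are the fundamental weights and
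\[
(n_1,\dots,n_7)=(2,2,3,4,3,2,1)
\]
are the coefficients of the highest root.

For $\sigma\in G$, the map $\widetilde\sigma\colon x\mapsto\sigma x-(\sigma\lambda-\lambda)$ lies in $\Lambda\rtimes W$ and fixes $\lambda$. It is therefore a product of reflections in walls of the alcove that contain $\lambda$. Let $\lambda'$ be a vertex lying on all of these walls. Then every $\widetilde\sigma$ fixes $\lambda'$, that is, $\sigma\lambda'-\lambda'=\sigma\lambda-\lambda$. So we may assume that $\lambda$ is a vertex. Since $\xi\neq0$, we have $\lambda=\varpi_i/n_i$ for some $i$. Taking linear parts, we see that $G$ lies in the Weyl group of the root system obtained by deleting $\gamma_i$ from the extended Dynkin diagram.

The lattice $\Pic(\Xbar)$ is unimodular and $\Lambda$ is primitive in it. Hence the orthogonal projection of $\Pic(\Xbar)$ to $\Lambda\otimes\Q$ is the weight lattice. Choose $D\in\Pic(\Xbar)$ projecting to $\varpi_i$. Then $n_i(\sigma\lambda-\lambda)=\sigma D-D$, so $n_i\xi=0$. This forces $n_i=3$, and $i$ is 3 or 5. Deleting either node leaves a diagram of type $A_2+A_5$.

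Thus $G\subseteq W(A_2)\times W(A_5)$. Write the roots of $A_2$ as $\alpha_{ij}=\varepsilon_i-\varepsilon_j$. The group $W(A_2)=S_3$ permutes the indices, and $W(A_5)$ fixes these roots.
\end{proof}

Fix an $A_2$-structure on $X$. We attach two threefolds to it.

\subsection*{The threefold of conics} Put $F_{ij}=H+\alpha_{ij}$. For distinct $i,j,l$ we have $(\alpha_{ij},\alpha_{il})=1$, and so
\begin{equation}\label{one}
F_{ij}\cdot F_{il}=2-1=1.
\end{equation}
Define
\[
\Ybar=\Big\{(D_{ij})\in\prod_{i\neq j}|F_{ij}|\ \Big|\ \iota(D_{ij})=D_{ji}\text{ for all }i\neq j\Big\}.
\]
By (R1), $\Ybar=\Bbar_1\times\Bbar_2\times\Bbar_3$, where $\Bbar_l\simeq\PP^1$ parametrizes the pairs $(D_{ij},D_{ji})$ with $\{i,j,l\}=\{1,2,3\}$. An element $\sigma\in\Gamma$ commutes with $\iota$ and maps $|F_{ij}|$ to $|F_{\sigma(i)\sigma(j)}|$, so it maps $\Bbar_l$ to $\Bbar_{\sigma(l)}$. Let $L$ be the cubic \'etale algebra defined by $\rho$. By Galois descent, $\Bbar_1\sqcup\Bbar_2\sqcup\Bbar_3$ comes from a conic $B$ over $L$, and $\Ybar$ comes from
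\[
Y=\Res_{L/k}B.
\]

\subsection*{The threefold of triples} Let $U\subset|H|$ be the open set of smooth members, and let $\calC\subset U\times X$ be the universal curve. Since $|H|$ is base point free, $\calC$ is a dense open subset of the projectivization of a rank 2 vector bundle on $X$. Inside the triple fiber product of $\calC_{\kbar}$ over $U_{\kbar}$, define
\[
\Zbar=\big\{(C,P_1,P_2,P_3)\ \big|\ P_i-P_j\sim\alpha_{ij}|_C\text{ for all }i\neq j\big\}.
\]
The conditions say exactly that $P_2$ and $P_3$ are the translates of $P_1$ by the sections $\alpha_{21}$ and $\alpha_{31}$ of the relative Jacobian. So the projection to $(C,P_1)$ is an isomorphism $\Zbar\simeq\calC_{\kbar}$, and $\Zbar$ is smooth and irreducible of dimension 3.

Let $\sigma\in\Gamma$ send $(C,(P_i))$ to $(\sigma C,(P_i'))$, where $P'_{\sigma(i)}=\sigma P_i$. This preserves $\Zbar$, because $\sigma(\alpha_{ij})=\alpha_{\sigma(i)\sigma(j)}$. As $\Zbar$ is quasi-projective, it descends to a $k$-variety $Z$.

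For $(C,(P_i))\in\Zbar$, Riemann--Roch gives a unique point $P\in C$ with
\[
P\sim P_1+P_2+P_3-H|_C.
\]
This rule is symmetric in the $P_i$, so it defines a $k$-morphism
\[
m\colon Z\to\calC,\qquad (C,(P_i))\mapsto(C,P)
\]
of smooth proper $U$-schemes. On a geometric fiber it sends $P_1$ to the point of class $3P_1+(\alpha_{21}+\alpha_{31}-H)|_C$. Hence $m$ is finite \'etale of degree 9.

The key point is that the two threefolds are birational.

\begin{lem}\label{birational}
For $(C,(P_i))\in\Zbar$, let $D_{ij}$ be the member of $|F_{ij}|$ through $P_i$. This defines a birational $k$-morphism $\varphi\colon Z\to Y$.
\end{lem}

\begin{proof}
The pencils are base point free, so the rule defines a morphism $\Zbar\to\prod|F_{ij}|$. It is $\Gamma$-equivariant by construction. We check that it lands in $\Ybar$.

The components of $D_{ij}$ are rational curves, so none of them is $C$. Thus $D_{ij}|_C=P_i+Q$ for a point $Q\in C$. We also have
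\[
D_{ij}|_C\sim H|_C+\alpha_{ij}|_C\sim(P_j+\iota P_j)+(P_i-P_j)=P_i+\iota P_j.
\]
Since $C$ has genus 1, it follows that $Q=\iota P_j$. So $\iota(D_{ij})$ is a member of $|F_{ji}|$ through $P_j$, which means that $\iota(D_{ij})=D_{ji}$.

Let $Z^\circ\subset\Zbar$ be the open set where all six curves $D_{ij}$ are smooth and $\kappa(P_1)\neq\kappa(P_2)$. To see that it is nonempty, fix $C$ and let $P_1$ vary. The singular members of the pencils meet $C$ in a finite set, and each $P_i$ is a translate of $P_1$. So the first condition excludes finitely many $P_1$. By (R2) we always have $P_2\neq P_1$. Finally, $P_2=\iota P_1$ is equivalent to $2P_1\sim(H+\alpha_{12})|_C$, which has four solutions.

A point of $Z^\circ$ is determined by its image. Indeed, $D_{ij}$ and $D_{il}$ are distinct irreducible curves through $P_i$, so by \eqref{one} they meet only at $P_i$. This recovers $P_1,P_2,P_3$. Then $C$ is the preimage of the line through $\kappa(P_1)$ and $\kappa(P_2)$. So $\varphi$ is a generically injective morphism between geometrically integral threefolds in characteristic 0, and it is birational.
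\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{hs} and Lemma \ref{galois}, $X$ has an $A_2$-structure; this is all that we use. With $L$ and $B$ as above, we have morphisms
\[
\Res_{L/k}B=Y\xleftarrow{\ \varphi\ }Z\xrightarrow{\ m\ }\calC\longrightarrow X.
\]
Here $\varphi$ is birational and the other two maps are dominant. This gives the dominant rational map $Y\dashrightarrow X$. The construction commutes with extension of the ground field, so it suffices to prove the equivalences for $K=k$.

We have $(4)\Rightarrow(1)$ because $k$ is infinite, and $(1)\Rightarrow(2)$ is clear. If (3) holds, then $B\simeq\PP^1_L$, so $Y$ contains affine 3-space as an open subset. Hence $(3)\Rightarrow(4)$.

Assume (2). A projective bundle over $X$ then has a zero-cycle of odd degree. So does its dense open subset $\calC$, because a smooth variety and a dense open subset have the same index \cite[Proposition 6.8]{GLL13}. Let $z$ be such a cycle on $\calC$. Then $\varphi_*m^*z$ is a zero-cycle on $Y$ of odd degree $9\deg z$. Therefore $Y(k')=B(L\otimes_kk')$ is nonempty for some extension $k'/k$ of odd degree.

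Write $L=\prod L_r$ as a product of fields. Each $L_r\otimes_kk'$ has a factor of odd degree over $L_r$. So the conic $B_{L_r}$ has a point of odd degree, and hence a rational point. This proves (3).

Finally, let $k$ be a number field and suppose that $X(\A)\neq\emptyset$. Applying $(1)\Rightarrow(3)$ over every completion of $k$, we find that each $B_{L_r}$ has a point over every completion of $L_r$. By the Hasse--Minkowski theorem, $B(L)\neq\emptyset$. Now $(3)\Rightarrow(1)$ gives $X(k)\neq\emptyset$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

We keep the notation $H,\Lambda,G$ of \S\ref{sec:main}. Again we look for a divisor of odd degree on an anticanonical curve. This time it comes from an Azumaya algebra. The first lemma is a form of Corn's division into two types, and we include a proof.

\begin{lem}\label{types}
Suppose that $\xi\in\HH^1(k,\Pic(\Xbar))$ has order 2 and is not killed by any quadratic extension of $k$. Then there is a geometric basis such that $\delta_\sigma=(\sigma h-h)/2$ lies in $\Pic(\Xbar)$ for all $\sigma\in\Gamma$, and the cocycle $\delta$ represents $\xi$.
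\end{lem}

\begin{proof}
The class $\xi$ is represented by $\sigma\mapsto(\sigma D-D)/2$ for some $D\in\Pic(\Xbar)$ that is invariant modulo 2. We may change $D$ by any element of $2\Pic(\Xbar)+\Z H$. In a geometric basis, after reordering, we can thus arrange that $D=e_1+\dots+e_s$. Here $1\leq s\leq7$, since $\xi\neq0$. Changing $D$ again, we may take it to be as follows.
\[
\begin{array}{c|l|l}
s&D&\text{kind of class}\\\hline
1&e_1&\text{exceptional curve}\\
2&e_1-e_2&\text{root}\\
3&2h-e_1-e_2-e_3&\text{first vector of a geometric basis}\\
4&h-e_5-e_6-e_7&\text{root}\\
5&2h-e_1-\dots-e_5&\text{exceptional curve}\\
6&2h-e_1-\dots-e_6&\text{root}\\
7&h&\text{first vector of a geometric basis}
\end{array}
\]
We have $\sigma D-D\in2\Lambda$, so either $\sigma D=D$ or $(\sigma D-D)^2\leq-8$.

Two exceptional curves on $\Xbar$ have intersection number at most 2. So if $D$ is exceptional, then $(\sigma D-D)^2\geq-6$, and $D$ is invariant. If $D$ is a root, the Cauchy--Schwarz inequality gives $\sigma D=\pm D$. In both cases $\xi$ dies over an extension of degree at most 2. Only $s=3$ and $s=7$ remain.
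\end{proof}

Call a vector bundle on $\Xbar$ \emph{tangential} if it is of the form $\pi^*T_{\PP^2}\otimes N$, for a blow-down $\pi\colon\Xbar\to\PP^2$ and a line bundle $N$. This property is preserved by $\Gamma$ and by $\iota$. A tangential bundle has rank 2 and $4c_2-c_1^2=3$. Part (3) of the next lemma is a special case of Gorodentsev's results on exceptional bundles \cite{Gor89}.

\begin{lem}\label{bundles}
Let $\calF,\calF'$ be tangential, and put $D=c_1(\calF')-c_1(\calF)$.
\begin{enumerate}
\item The restriction of $\calF$ to any smooth $C\in|H|$ is stable. In particular, $\Hom(\calF,\calF')=0$ if $D\cdot H<0$.
\item If $D\cdot H\geq0$, then $\dim\Hom(\calF,\calF')\geq1+D\cdot H+D^2/2$.
\item If $D=0$, then $\calF\simeq\calF'$. Every endomorphism of $\calF$ is a scalar.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A blow-down maps $C$ isomorphically onto a plane cubic. The bundle $T_{\PP^2}(-1)|_C$ has degree 3 and is globally generated. If it were not stable, it would have a globally generated quotient line bundle of degree at most 1. On a curve of genus 1 this must be $\calO_C$, so $\Omega_{\PP^2}(1)|_C$ would have a nonzero section. By the Euler sequence, such a section is a linear form vanishing on the cubic, which is absurd. The second assertion follows by restricting to a general $C$.

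(2) By Serre duality, $\Ext^2(\calF,\calF')$ is dual to $\Hom(\calF',\calF(-H))$, which vanishes by (1). The Chern character of $\sHom(\calF,\calF')$ is $e^{D/2}(4-3[\mathrm{pt}])$. Hirzebruch--Riemann--Roch gives
\[
\chi(\calF,\calF')=4\Big(1+\frac{D\cdot H}4+\frac{D^2}8\Big)-3=1+D\cdot H+\frac{D^2}2.
\]

(3) By (2) there is a nonzero map $\calF\to\calF'$. Any such map is an isomorphism on a general $C$, by stability. Its determinant is then a nonzero section of a trivial line bundle, so the map is an isomorphism. In particular, $\Hom(\calF,\calF)$ is a finite dimensional division algebra over $\kbar$, and equals $\kbar$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\xi$ be the image of $\calA$ under \eqref{hs}. Choose $h$ as in Lemma \ref{types}, let $\pi$ be the corresponding blow-down, and put $\calE=\pi^*T_{\PP^2}$. For $\sigma\in\Gamma$, the conjugate bundle ${}^\sigma\calE$ has first Chern class $3\sigma h=3h+6\delta_\sigma$. By Lemma \ref{bundles}(3),
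\[
{}^\sigma\calE\simeq\calE\otimes\calO(3\delta_\sigma).
\]
This gives isomorphisms of algebras ${}^\sigma\sEnd(\calE)\simeq\sEnd(\calE)$.

By the Skolem--Noether theorem, an automorphism of the $\calO_{\Xbar}$-algebra $\sEnd(\calE)$ comes from an isomorphism $\calE\simeq\calE\otimes N$. Taking determinants shows that $N$ is trivial, because $\Pic(\Xbar)$ is torsion free. By Lemma \ref{bundles}(3), the automorphism is the identity. So the isomorphisms above are unique, and they satisfy the cocycle condition. Hence $\sEnd(\calE)$ descends to an Azumaya algebra $\calQ$ of degree 2 on $X$.

The image of $[\calQ]$ under \eqref{hs} is, up to sign, the class of $\sigma\mapsto3\delta_\sigma$, which is $\xi$. So $\calA-[\calQ]$ is constant, and we may assume that $\calA=[\calQ]$. In particular, $2\calA=0$.

(1) The zero-cycle $c_2(\calQ)$ on $X$ has degree $4c_2(\calE)-c_1(\calE)^2=3$. So $c_2(\calQ)-H^2$ has degree 1. It follows that $\Br(k)\to\Br(X)$ is injective and that $\Pic(X)=\Pic(\Xbar)^\Gamma$.

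(2) The cocycle $\delta$ takes values in $\Lambda$, where $\iota^*$ acts as $-1$. So $\iota^*\xi=-\xi=\xi$, and $c=\iota^*\calA-\calA$ is a constant class killed by 2.

Suppose that $c=0$. Then $\iota^*\calQ\otimes\calQ^{\mathrm{op}}\simeq\sEnd(\calV)$ for a vector bundle $\calV$ of rank 4 on $X$. Thus $\calV$ is an $(\iota^*\calQ,\calQ)$-bimodule. By Morita equivalence there is an isomorphism of bimodules
\[
\calV_{\kbar}\simeq\sHom(\calE,\calE'),\qquad\calE'=\iota^*\calE\otimes N,
\]
for some $N\in\Pic(\Xbar)$. Since $\iota^*h=3H-h$, we have
\[
c_1(\calE')-c_1(\calE)=9H+2(N-3h).
\]
Twice this class is $c_1(\calV)$. So $N-3h$ is $\Gamma$-invariant, and it lies in $\Pic(X)$. After twisting $\calV$ by a line bundle on $X$, we may assume that $N-3h=-4H$. Then $c_1(\calE')-c_1(\calE)=H$, and every section $p$ of $\calV_{\kbar}$ has a determinant $\det p\in\HH^0(\Xbar,\calO(H))$.

We claim that $\det p$ defines a smooth curve for general $p$. Fix a smooth $C\in|H|$ over $\kbar$. The bundles $\calE|_C$ and $\calE'|_C$ are stable of degrees 9 and 11, so $\Hom(\calE|_C,\calE'|_C)$ has dimension 4. By Lemma \ref{bundles}, $\Hom(\calE,\calE'(-H))=0$ and $\dim\Hom(\calE,\calE')\geq4$. Therefore restriction is an isomorphism
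\[
\Hom(\calE,\calE')\xrightarrow{\ \sim\ }\Hom(\calE|_C,\calE'|_C).
\]
The group $\Pic^0(C)$ is not finitely generated, so there is a line bundle $M$ of degree 5 on $C$ that does not extend to $\Xbar$. By Riemann--Roch there are nonzero maps $\calE|_C\to M$ and $M\to\calE'|_C$. By stability the first is surjective and the second vanishes nowhere. Extend their composite to $p\colon\calE\to\calE'$.

This map has rank 1 at every point of $C$. If $\det p$ were identically zero, then $p$ would have constant rank 1 on a neighborhood of $C$. Its image there would be a line bundle extending $M$, and this would extend further to $\Xbar$. That contradicts the choice of $M$. So $\det p$ is nonzero and vanishes on $C$, and its divisor is $C$. Smoothness is an open condition, so the claim follows.

As $k$ is infinite, we can now choose $p\in\HH^0(X,\calV)$ such that $\det p$ defines a smooth curve $C$. This curve is defined over $k$, because it is the degeneracy locus of the map
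\[
\calQ\to\calV,\qquad a\mapsto p\cdot a.
\]
Since $C$ is smooth, $p$ has rank exactly 1 at each of its points. So the kernel of $p|_{C_{\kbar}}$ is a line subbundle $J\subset\calE|_{C_{\kbar}}$. The kernel of $\calQ|_C\to\calV|_C$ is a vector bundle on $C$ which becomes $\sHom(\calE|_{C_{\kbar}},J)$ over $\kbar$. Its degree is $2\deg J-9$, which is odd. From its determinant and $H|_C$ we get a line bundle of degree 1 on $C$. As $C$ has genus 1, it has a $k$-point.

(3) By (2) we may assume that $c\neq0$. Then $\inv_wc=1/2$ for some place $w$. Let $\{P_v\}\in X(\A)$. The sum $\sum_v\inv_v\calA(P_v)$ is $0$ or $1/2$, and replacing $P_w$ by $\iota P_w$ changes it by $1/2$. So one of these two adelic points lies in $X(\A)^\calA$.
\end{proof}

\section{Applications}\label{app}

We begin with examples of surfaces covered by Theorem \ref{main}, and then deduce the corollaries.

We use some classical facts on tensors $T\in V_1\otimes V_2\otimes V_3$, where each $V_i$ has dimension 2 over $\kbar$; see \cite[Chapter 14]{GKZ} and, for twisted forms, \cite{GS14}. Cayley's hyperdeterminant $\Delta$ is a quartic form. The singular locus of $\{\Delta=0\}\subset\PP^7$ has dimension 4; it consists of the tensors that are the product of a vector in one $V_i$ and a tensor in the other two factors. If $\Delta(T)\neq0$, then $T$ is uniquely a sum of two pure tensors,
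\[
T=a_1\otimes a_2\otimes a_3+b_1\otimes b_2\otimes b_3,
\]
and $\Delta(T)=w^2$ with $w=\prod\det(a_i,b_i)$. The tensor
\[
T^\flat=w\,(a_1\otimes a_2\otimes a_3-b_1\otimes b_2\otimes b_3)
\]
is a cubic polynomial in $T$, namely a multiple of the symplectic gradient of $\Delta$.

\begin{example}\label{example}
Let $k$ be a number field, let $L/k$ be a cubic field extension, and let $B$ be a conic over $L$ with $\cores_{L/k}[B]=0$. We construct del Pezzo surfaces of degree 2 and Picard rank 1, with a Brauer class of order 3, whose associated conic is $B$.

Write the three geometric components of $B$ as $\PP(V_i)$. The Segre embedding of $Y=\Res_{L/k}B$ takes values in a Severi--Brauer variety of class $\cores_{L/k}[B]$, that is, in $\PP^7_k$. The choice of one of the two summands of $T$ defines a double cover of $\PP^7_k$, given over $\kbar$ by $w^2=\Delta(T)$. Its restriction $X'$ to a general plane $\Pi\subset\PP^7_k$ is branched along a smooth quartic, so it is a del Pezzo surface of degree 2.

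The chosen summand gives maps $f_i\colon X'_{\kbar}\dashrightarrow\PP(V_i)$. For a linear form $s$ on $V_1$, the contraction $s(T)\in V_2\otimes V_3$ satisfies
\[
\det s(T)=s(a_1)s(b_1)\det(a_2,b_2)\det(a_3,b_3).
\]
So the fiber of $f_1$ over $\ker s$ maps birationally onto the curve $\det s(T)=0$ of degree 2 in $\Pi$. Since $\Pi$ avoids the singular locus of $\Delta$, the map $T\mapsto s(T)$ embeds $\Pi$ as a plane in $\PP(V_2\otimes V_3)$. The curve is singular exactly when this plane is tangent to the quadric $\det=0$, that is, when a pure tensor $s\otimes s_2\otimes s_3$ annihilates $\Pi$. Up to scalars there are six such tensors, because the Segre threefold has degree 6.

Thus the general fiber of $f_1$ is a smooth rational curve of degree 2. Hence $f_1$ is a conic bundle, and its six singular fibers correspond to these six tensors. The same holds for $f_2$ and $f_3$. Write the class of a fiber of $f_i$ as $H+\beta_i$, with $\beta_i$ a root.

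We have $wT+T^\flat=2w\,a_1\otimes a_2\otimes a_3$. So the composite of $(f_1,f_2,f_3)$ with the Segre embedding is given by sections of $3H$. Hence $3H-\sum(H+\beta_i)$ is effective of degree 0, and $\beta_1+\beta_2+\beta_3=0$.

Let $X$ be the quadratic twist of the double cover $X'\to\Pi$ by $\disc(L)$. The Galois action on $\Pic(\Xbar)$ satisfies $\sigma\beta_i=\sgn(\sigma)\beta_{\sigma(i)}$. So
\[
\alpha_{23}=\beta_1,\qquad\alpha_{31}=\beta_2,\qquad\alpha_{12}=\beta_3
\]
is an $A_2$-structure on $X$. A pair $(D_{ij},D_{ji})$ is determined by its image in $\Pi$, which the twist does not affect. So the conic of \S\ref{sec:main} is $B$.

As $\Pi$ varies, the geometric monodromy group fixes the $\beta_i$, so it lies in $W(A_5)\simeq S_6$. It induces all permutations of the six tensors, by the uniform position theorem \cite[III.1]{ACGH}. So it equals $W(A_5)$. By Hilbert's irreducibility theorem, $G=\rho(\Gamma)\times W(A_5)$ for a Zariski dense set of planes $\Pi$ defined over $k$. Since $L$ is a field, we then have $\Lambda^G=0$, and $X$ has Picard rank 1.

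All subsystems $A_2+A_5$ of $E_7$ are conjugate. So for a suitable choice of simple roots, $\lambda=\varpi_3/3$ defines a cocycle $\sigma\mapsto\sigma\lambda-\lambda$ as in the proof of Lemma \ref{galois}, and its class is killed by 3. The class is nonzero, because $\Lambda^G=0$ and $\lambda$ is not a weight. By \eqref{hs}, $\Br(X)/\Br_0(X)$ has an element of order 3.
\end{example}

\begin{rmk}
Take $k=\Q$, take $L$ totally real, and let $B$ be ramified at exactly two places, both real. The surfaces of Example \ref{example} then have points over every $\Q_p$ but not over $\R$. If instead $B=\PP^1_L$, they are unirational, and their equation is
\[
w^2=\disc(L)\Big(\big(ab-\Tr(ef)\big)^2+4a\Nm(f)+4b\Nm(e)-4\Tr(e^\#f^\#)\Big).
\]
Here $a,b$ are linear forms in $x,y,z$ over $k$, while $e,f$ are linear forms over $L$. The trace and norm are those of $L/k$, and $e^\#=\Nm(e)/e$.
\end{rmk}

\subsection{Del Pezzo surfaces}

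\begin{proof}[Proof of Corollary \ref{alld}]
By Example \ref{known} we may assume that $d=2$. A nonzero element of odd order in $\Br(X)/\Br_0(X)$ has order 3 by \cite[Theorem 4.1]{Cor07}. So Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prime}]
Either hypothesis implies that $X(k)=\emptyset$. By Corollary \ref{alld}, the order of $\calA$ modulo $\Br_0(X)$ is 2. If $\calA$ stayed nonconstant over every quadratic extension, then parts (1) and (3) of Theorem \ref{main2} would rule out both hypotheses.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wwa}]
Demeio, Streeter and Winter \cite{DSW24} prove this approximation property for every del Pezzo surface of degree 2 with a rational point that lies neither on the ramification curve of $\kappa$ nor on four exceptional curves. By Theorem \ref{main}, $X$ is unirational. So $X(k)$ is Zariski dense and contains such a point.
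\end{proof}

\subsection{Rational surfaces}

\begin{proof}[Proof of Corollary \ref{rational}]
The group $\Br(X)/\Br_0(X)$ is a birational invariant of smooth projective varieties. By the Lang--Nishimura lemma, so is the existence of a point over $k$ or over $k_v$. We may therefore assume that $X$ is minimal. By Iskovskikh's classification \cite{Isk79}, $X$ is then a del Pezzo surface or a conic bundle over a conic.

In the second case the base is everywhere locally soluble, so it is $\PP^1$. Then $\Br(X)/\Br_0(X)$ is a 2-group \cite[\S11.3]{CTSk21}, contrary to the hypothesis. So $X$ is a del Pezzo surface, of degree $d$ say. Example \ref{known} excludes $d=1$ and $d\geq4$, and Corollary \ref{alld} excludes $d=2$. Hence $d=3$.
\end{proof}

\end{document}
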